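\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,microtype,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem*{thrm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\hO}{\mathcal O}
\newcommand{\hH}{\mathcal H}
\newcommand{\hE}{\mathcal E}
\newcommand{\MM}{\mathfrak M}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\LL}{\mathbf L}
\newcommand{\PP}{\mathbf P}
\newcommand{\cF}{\mathtt F}
\newcommand{\cI}{\mathtt I}
\newcommand{\cP}{\mathtt P}
\newcommand{\cR}{\mathtt R}
\newcommand{\cT}{\mathtt T}
\newcommand{\cU}{\mathtt U}
\newcommand{\cW}{\mathtt W}
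\newcommand{\wP}{\overline{\mathtt P}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}
\newcommand{\reg}{\mathrm{reg}}

\title[A recurrence proof of the crepant resolution conjecture]
{A recurrence proof of the Donaldson--Thomas crepant resolution conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beentjes, Calabrese and Rennemo that the stable pair series of a hard Lefschetz CY3 orbifold and the Bryan--Steinberg series of its crepant resolution are two expansions of one rational function.
Both series are limits of a family of Laurent polynomials, and the whole family satisfies a single linear recurrence.
Passing to the limit in this recurrence proves rationality and the comparison at once.
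We include a brief proof of the required case of Joyce's no-poles theorem, and recover the orbifold DT/PT correspondence.
\end{abstract}

\maketitle

\section{Introduction}
Curves on a Calabi--Yau threefold can be counted through their ideal sheaves, which gives Donaldson--Thomas (DT) invariants \cite{Tho}, or through the stable pairs of Pandharipande and Thomas (PT) \cite{PT}.
Bryan, Cadman and Young \cite{BCY} conjectured that the DT counts of a hard Lefschetz Calabi--Yau orbifold match those of a crepant resolution of its coarse space.
Beentjes, Calabrese and Rennemo found that the two generating series can differ, and proved the conjecture in the following sense.

\begin{thrm*}[\cite{BCR}]
The two sides of the crepant resolution conjecture are Laurent expansions of the same rational function.
\end{thrm*}

The purpose of this paper is to give a simpler proof.
Like \cite{BCR}, we use wall-crossing in a motivic Hall algebra.
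There are two main differences.
\begin{enumerate}
\item \emph{No re-expansion is carried out.}
The proof in \cite{BCR} first establishes rationality.
It then introduces a second, lexicographic stability condition and re-expands the rational function at each of a sequence of walls, each made up of infinitely many smaller ones.
We use only slope stability twisted by a B-field.
Every generating series we meet along the way is a Laurent polynomial, and every wall-crossing is a finite sum.
The theorem is the limit of one polynomial identity.
\item \emph{The no-poles theorem is proved directly.}
An induction using framed sheaves replaces the general results of \cite{Joy,BR} and the verification of their axioms.
\end{enumerate}

\subsection{Statement of results}
A \emph{CY3 orbifold} is a smooth irreducible Deligne--Mumford stack $\X$ of dimension three with generically trivial stabilisers, such that $\omega_\X\cong\hO_\X$, $H^1(\X,\hO_\X)=0$, and the coarse space $g\colon\X\to X$ is projective.

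\subsubsection{Classes and series}
Let $N(\X)$ be the numerical Grothendieck group.
Let $N_0\subset N_{\le1}$ be the subgroups generated by sheaves of dimension $0$ and of dimension at most $1$, and put $N_1=N_{\le1}/N_0$.
The image of $\alpha\in N_{\le1}$ in $N_1$ is its \emph{curve class} $\beta_\alpha$.
A curve class is \emph{effective} if it is the class $\beta_F$ of a sheaf $F\in\Coh_{\le1}(\X)$, and $\beta'\le\beta$ means that $\beta-\beta'$ is effective.

Fix a generating vector bundle $V$ on $\X$ and an ample line bundle $A$ on $X$.
For $F\in\Coh_{\le1}(\X)$ write $F(k)=F\otimes g^*A^k$ and set
\[
\chi(V^\vee\otimes F(k))=l(F)k+\deg(F),\qquad A\beta_F=[F(1)]-[F]\in N_0 .
\]
Both $l(F)$ and $A\beta_F$ depend only on $\beta_F$.
\emph{We take $A$ to be the square of a very ample line bundle.}
This costs nothing, because $\deg$, and the quantities $L_\gamma$ and $\gamma_\beta$ below, do not change when $A$ is replaced by a power.

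Let $L$ be a real linear function on $N_{\le1}$.
A set of classes is \emph{$L$-bounded} if it meets each half-space $L\le x$ in a finite set.
A formal series $\sum s_\alpha q^\alpha$ is \emph{$L$-Laurent} if its support is $L$-bounded; such series form an integral domain.
An $L$-Laurent series $s$ is the \emph{expansion with respect to $L$} of a rational function $a/h$ if $hs=a$.
For series supported in one curve class $\beta$, only the restriction of $L$ to $N_0$ matters.
Dividing such series by a fixed monomial of class $\beta$ turns them into series in the variables of $N_0$, which is how they are written in \cite{BCR}.

\subsubsection{The invariants}
The McKay correspondence gives a crepant resolution $f\colon Y\to X$ and an equivalence $\Phi\colon D(Y)\to D(\X)$, with inverse $\Psi$.
The orbifold is \emph{hard Lefschetz} if the fibres of $f$ have dimension at most one.
In that case a class $\beta\in N_1$ is \emph{multi-regular} if $\Psi\alpha\in N_{\le1}(Y)$ whenever $\beta_\alpha=\beta$.
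We count three kinds of objects:
\begin{itemize}
\item ideal sheaves $I_C$ of closed substacks $C\subset\X$ with $\dim C\le1$;
\item \emph{stable pairs} $s\colon\hO_\X\to G$, where $G\in\Coh_{\le 1}(\X)$ has no non-zero subsheaf of dimension $0$ and $\coker s\in\Coh_0(\X)$;
\item \emph{Bryan--Steinberg pairs} $s\colon\hO_Y\to F$, where $F\in\Coh_{\le1}(Y)$, $\coker s\in\cT_f$ and $\Hom(\cT_f,F)=0$.
Here $\cT_f=\{T\in\Coh_{\le1}(Y)\mid Rf_*T\in\Coh_0(X)\}$.
\end{itemize}
Their classes are $[\hO_C]$, $[G]$ and $\Phi[F]$ respectively.
We regard an ideal sheaf as the complex $I_C[1]$, and a pair as the cone of $s$.
Each kind then forms an open substack of the stack of complexes (Appendix~\ref{app}), with stabilisers $\C^*$.
The invariants $DT_\alpha$, $PT_\alpha$ and $BS_\alpha$ are the Behrend-weighted Euler characteristics \cite{Beh} of the coarse spaces in class $\alpha$.
This is the definition used in \cite[\S\S6.3, 9.1]{BCR}; for the relation between moduli of complexes and of pairs see \cite[Thm.~2.7]{PT} and \cite{Lin}.
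We put
\[
PT(\X)_\beta=\sum_{\beta_\alpha=\beta}PT_\alpha\, q^\alpha,
\]
and define $DT(\X)_\beta$ and $BS(Y/X)_\beta$ in the same way.

\subsubsection{The crepant resolution conjecture}
Let $\omega$ be any real ample class on $Y$.
For $\gamma>0$ and $\beta'\in N_1$ put
\[
L_\gamma(\alpha)=\deg(\alpha)+\gamma^{-1}\ch_2(\Psi\alpha)\cdot\omega,
\qquad d(\beta')=\ch_2(\Psi(A\beta'))\cdot\omega .
\]
Let $\gamma_\beta\in(0,\infty]$ be the least positive number of the form $-d(\beta')/l(\beta')$ with $0<\beta'\le\beta$, or $\infty$ if there is none.

\begin{thrm}[Crepant resolution conjecture]\label{thm:main}
Let $\X$ be a hard Lefschetz CY3 orbifold and $\beta$ a multi-regular curve class.
There is a unique rational function $f_\beta$ such that
\begin{enumerate}
\item $PT(\X)_\beta$ is the expansion of $f_\beta$ with respect to $\deg$;
\item $BS(Y/X)_\beta$ is its expansion with respect to $L_\gamma$, for every $0<\gamma<\gamma_\beta$.
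\end{enumerate}
Moreover $h_\beta f_\beta$ is a Laurent polynomial with integer coefficients, where
\[
h_\beta=\prod_{0<\beta'\le\beta}\bigl(1-q^{A\beta'}\bigr)^{l(\beta')+1}.
\]
\end{thrm}

Part (1) holds for every curve class on every CY3 orbifold.
It is a case of Theorem~\ref{thm:expansions}, which interprets the expansion of $f_\beta$ with respect to any $L$ outside finitely many hyperplanes as a count of complexes.

To return from pairs to ideal sheaves we need one more result of \cite{BCR}, which the same tools give.

\begin{thrm}[Orbifold DT/PT correspondence]\label{thm:DTPT}
Under the hypotheses of Theorem~\ref{thm:main}, we have $DT(\X)_\beta=DT(\X)_0\cdot PT(\X)_\beta$ as $\deg$-Laurent series.
\end{thrm}

\begin{rmk}
Bryan and Steinberg \cite{BS} proved that $BS(Y/X)_\beta=DT(Y)_\beta/DT_{\mathrm{exc}}(Y)$, where the denominator counts subschemes contracted by $f$.
As in \cite{BCR}, this formula and the two theorems give the conjecture of \cite{BCY} in its original form,
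$DT(\X)_\beta/DT(\X)_0=DT(Y)_\beta/DT_{\mathrm{exc}}(Y)$, read as an equality of rational functions.
\end{rmk}

\subsection{Outline of proofs}
A model for the argument is the sequence of Laurent polynomials $Z_n=(1-q^n)/(1-q)$, $n\in\Z$.
It satisfies $Z_{n+1}-qZ_n=1$, and it converges coefficientwise both as $n\to+\infty$ and as $n\to-\infty$.
So both limits are expansions of $1/(1-q)$, and we know this without comparing them.

To each linear function $\theta\colon N_1\to\R$ we attach a Laurent polynomial $Z_\beta(\theta)$, which counts complexes that are stable for the twisted degree $\deg-\theta$.
Tensoring by $A$ shows that the wall-crossing formula is periodic under $\theta\mapsto\theta+l$.
From this we deduce that there are polynomials $r_0,\dots,r_N\in\Z[N_0]$, with sum $h_\beta$, such that
\begin{equation}\label{eq:intro}
\sum_{j=0}^N r_j\,Z_\beta(\theta+jl)\quad\text{is independent of }\theta .
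\end{equation}
Call this Laurent polynomial $a_\beta$.
Now let $\theta$ go to infinity along a ray.
All the terms $Z_\beta(\theta+jl)$ have the same limit $Z$, so $h_\beta Z=a_\beta$.
One ray gives $PT(\X)_\beta$ and another gives $BS(Y/X)_\beta$.

\subsection{Previous work}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{BCR}; toric orbifolds with $A_n$ singularities were treated by Ross \cite{Ros}.
The re-expansion method was used again by Buelles and Moreira \cite{BM}.
We use no result of \cite{BCR}, but we take several ideas from it: the notion of pair, the function $L_\gamma$, and the observation that periodicity and the bilinearity of the Euler form lead to rationality.
Lemma~\ref{lem:Omega} is related to the boundedness results in its \S8.3, Proposition~\ref{prop:BS} is a streamlined form of its \S9, and Theorem~\ref{thm:DTPT} is proved essentially as it is there.
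The new ingredient is the identity \eqref{eq:intro}, which holds on the whole space of parameters $\theta$.

Rationality on Calabi--Yau varieties is due to Toda \cite{TodGen,TodJAMS} and Bridgeland \cite{BriCC}; see \cite{AJ} for recent work beyond the Calabi--Yau case.
Varying the B-field for such complexes goes back to Toda \cite{TodLim} and Bayer \cite{Bay}, and the slope on an orbifold is Nironi's \cite{Nir}.
We phrase stability in the manner of King \cite{Kin} and of Bridgeland's stability scattering diagram \cite{BriSc}.
The no-poles theorem is due to Joyce \cite{Joy}, with another proof by Behrend and Ronagh \cite{BR}.
The framing identity from which we derive it is standard \cite{ER,JS,BriCC}.

The one deep input from Donaldson--Thomas theory that we quote is the integration map of Joyce--Song, Bridgeland and Toda (Theorem~\ref{thm:integration}), which \cite{BCR} also quotes.

\subsection{Conventions}
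We work over $\C$, and $D(-)$ is the bounded derived category of coherent sheaves.
Cohomology sheaves are written $\hH^i$, and $\hO$ means $\hO_\X$.
The hard Lefschetz condition is used only where it is stated.
Section numbers for \cite{BCR} refer to its 2018 arXiv version.

\section{Preliminaries}

\subsection{The McKay correspondence}\label{sec:McKay}
By \cite{BKR,CT}, the variety $Y$ is a smooth projective Calabi--Yau threefold, and $\Phi$ is a Fourier--Mukai equivalence whose kernel lives on $Y\times_X\X$.
Thus $\Phi$ commutes with twisting by $A$ and preserves the image in $X$ of the support.
Also $\Phi(\hO_Y)=\hO$.
In particular $H^1(Y,\hO_Y)=0$, and the Serre functor of $D(\X)$ is $[3]$.

Suppose that $\X$ is hard Lefschetz.
There is a torsion pair $(\cT_0,\cF_0)$ on $\Coh(Y)$ with $\cT_0=\{T\mid R^1f_*T=0\}$, and $f_*M=0$ for every $M\in\cF_0$ \cite[\S3.1]{VdB}.
Calabrese \cite[Thm.~1.4]{Cal} proved that $\Psi$ identifies $\Coh(\X)$ with the tilted heart $\langle\cF_0[1],\cT_0\rangle$.
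Hence every $F\in\Coh(\X)$ lies in an exact sequence
\begin{equation}\label{eq:perv}
0\to F'\to F\to F''\to0,\qquad \Psi F'=\hH^{-1}(\Psi F)[1],\quad \Psi F''=\hH^0(\Psi F).
\end{equation}
Sheaves with $\Psi F\in\Coh(Y)$ are closed under subsheaves, and those with $\Psi F\in\Coh(Y)[1]$ are closed under quotients.
A sheaf lies in $\cT_f$ exactly when it lies in $\cT_0$ and is supported over finitely many points of $X$, so
\begin{equation}\label{eq:Tf}
\cT_f=\Psi(\Coh_0(\X))\cap\Coh(Y).
\end{equation}

\subsection{Constructible sets}
Let $\MM$ be the stack of objects of $D(\X)\simeq D(Y)$ without negative self-extensions.
It is algebraic and locally of finite type \cite{Lie}.
A set of objects is \emph{constructible} if it is the image of the closed points of a finite type scheme mapping to $\MM$, and \emph{bounded} if it is contained in such a set.
A bounded set contains only finitely many numerical classes.
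By Chevalley's theorem, constructible sets are closed under finite unions, intersections and differences.

For sets $\cU,\cU'$ of objects in a heart, $\cU*\cU'$ denotes the set of extensions with subobject in $\cU$ and quotient in $\cU'$.
It is constructible if $\cU$ and $\cU'$ are, since the extension classes are then parametrised by a finite type scheme.

\subsection{Slope stability}
The functor $F\mapsto\overline F=g_*(V^\vee\otimes F)$ is exact, and to say that $V$ is generating means that $V\otimes g^*\overline F\to F$ is always surjective.
For $F\in\Coh_{\le1}(\X)$, the Hilbert polynomial of $\overline F$ is $l(F)k+\deg F$.
Relative Quot schemes on $\X$ with this polynomial fixed are projective over the base \cite[\S6]{OS}.
We have $\deg F>0$ if $F\neq0$ has dimension $0$, and $l(F)>0$ if $F$ has dimension $1$.
Twisting acts trivially on $N_0$, and $A$ is a square, so
\begin{equation}\label{eq:even}
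[F(n)]=[F]+nA\beta_F,\qquad A\beta_F\in2N_0,\qquad \deg(A\beta_F)=l(F)\in2\Z .
\end{equation}

A subsheaf $S\subset F$ satisfies $\deg S\le h^0(\overline F)$.
So Harder--Narasimhan (HN) filtrations exist for the slope $\mu=\deg/l$, where non-zero sheaves of dimension $0$ have slope $+\infty$.
We write $\mu_+$ and $\mu_-$ for the largest and smallest HN slopes.
The same inequality shows that, in a bounded family, the subsheaves whose degree is bounded below have finitely many Hilbert polynomials.
Using the Quot scheme we obtain the following.
\begin{itemize}
\item[$(\dagger)$] In a constructible set of sheaves, it is a constructible condition to have a subsheaf whose class lies in a given set on which $\deg$ is bounded below.
\end{itemize}

\begin{lem}\label{lem:bounded}
Fix $b\ge0$, and consider only sheaves $F\in\Coh_{\le1}(\X)$ with $l(F)\le b$.
\begin{enumerate}
\item For each $K\ge0$, the set $\cU(K)$ of those whose HN slopes all lie in $[-K,K]$ is constructible.
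\item For semistable $F$ of dimension $1$, the classes $[F]-\lfloor\mu(F)\rfloor A\beta_F$ form a finite set.
There are finitely many effective curve classes with $l\le b$.
\item There is an integer $m\ge0$ such that $H^1(F)=0$ if $\mu_-(F)>m$, and $H^0(F)=0$ if $\mu_+(F)<-m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use Simpson's method \cite{Sim}.
Choose $a$ with $\overline V(a)$ globally generated, and let $0\ne F\in\cU(K)$.
Then $\overline F$ is pure, since a subsheaf of dimension $0$ would generate one in $F$.
Let $S$ be the first HN factor of $\overline F$ on $X$, and let $F'\ne0$ be the image of $V\otimes g^*S\to F$.
The sheaf $\overline{F'}$ is a quotient of $\overline V\otimes S$, hence of a sum of copies of $S(-a)$.
Thus $\mu(S)-a\le\mu(F')\le K$.
Pure sheaves on $X$ with fixed Hilbert polynomial and maximal slope bounded above form a bounded family \cite[Thm.~3.3.7]{HL}, so the $\overline F$ are bounded.
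Hence all the $F$ are quotients of one bundle $V(-n)^{\oplus k}$, with finitely many Hilbert polynomials.
So $\cU(K)$ is bounded, and it is constructible by $(\dagger)$.

(2) Twisting by $A$ raises slopes by $1$.
So a semistable $F$ of dimension $1$ equals $F_0(k)$, with $F_0\in\cU(1)$ and $k=\lfloor\mu(F)\rfloor$.
This proves the first claim, and the second follows by taking HN filtrations.

(3) It suffices to treat $F=F_0(k)$ as above.
Serre vanishing for the bounded family of sheaves $g_*F_0$ gives the claim about $H^1$.
If $H^0(F_0(-n))\ne0$ with $n\ge0$, then the pure sheaf $g_*F_0$ contains $\hO_C(n)$ for some curve $C\subset X$.
Then $h^0(F_0)\ge n+1$, which bounds $n$.
\end{proof}

\section{Categories and pairs}

\subsection{Objects of rank $-1$}
We work in the heart $\Coh^\flat\subset D(\X)$ obtained by tilting $\Coh(\X)$ at $\Coh_{\le1}(\X)$.
Its objects are the complexes $E$ with cohomology in degrees $-1$ and $0$, such that $\dim\hH^0(E)\le1$ and $\hH^{-1}(E)$ has no non-zero subsheaf of dimension at most $1$.
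The long exact cohomology sequence shows that $\Coh_{\le1}(\X)$ is closed in $\Coh^\flat$ under subobjects, quotients and extensions.
A \emph{subsheaf} or \emph{quotient sheaf} of $E\in\Coh^\flat$ means a subobject or quotient that lies in $\Coh_{\le1}(\X)$.
For $F\in\Coh_{\le1}(\X)$, Serre duality gives $\Hom(F,\hO[1])=H^2(F)^\vee=0$, and clearly $\Hom(\hO[1],F)=0$.

Let $\cR$ be the set of $E\in\Coh^\flat$ that are isomorphic to $\hO[1]$ outside a closed substack of dimension at most $1$.
These are the objects of rank $-1$ in the category introduced in \cite{TodJAMS}.
If one outer term of a short exact sequence is in $\Coh_{\le1}(\X)$, then the middle term is in $\cR$ if and only if the other outer term is.

For $E\in\cR$, Hartogs' theorem identifies $\hH^{-1}(E)$ with an ideal sheaf $I_C$, where $\dim C\le1$.
So $E$ has a filtration with successive factors
\begin{equation}\label{eq:filtration}
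\hO_C,\qquad\hO[1],\qquad\hH^0(E).
\end{equation}
The \emph{class} of $E$ is $\cl E=[E]+[\hO]\in N_{\le1}$, and its curve class $\beta_E$ is effective.
It follows that every subsheaf and quotient sheaf of $E$ has curve class $\le\beta_E$.
By \eqref{eq:filtration}, the degrees of the subsheaves of $E$ are bounded above, and those of its quotient sheaves are bounded below.

\begin{lem}\label{lem:section}
Let $M$ be $\X$ or $Y$.
Suppose that the only cohomology sheaves of $E\in D(M)$ are $\hH^{-1}(E)=I_C$ and $\hH^0(E)=Q$, both $C$ and $Q$ having dimension at most $1$.
If $H^1(Q)=0$, then $E$ is the cone of a section $s\colon\hO_M\to G$ with $G\in\Coh_{\le1}(M)$ and $\coker s=Q$.
Moreover $\Hom(S,E)=\Hom(S,G)$ for all $S\in\Coh_{\le1}(M)$.
\end{lem}

\begin{proof}
The map $I_C[1]\to\hO_M[1]$ extends to $E$, because $\Ext^2(Q,\hO_M)=H^1(Q)^\vee=0$.
Complete the extension to a triangle $G\to E\to\hO_M[1]$.
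Taking cohomology shows that $G$ is a sheaf, an extension of $Q$ by $\hO_C$.
The last claim holds because $\Hom(S,\hO_M)=\Hom(S,\hO_M[1])=0$.
\end{proof}

\subsection{Pairs}
For a linear function $\theta\colon N_1\to\R$, put $\delta_\theta(F)=\deg F-\theta(\beta_F)$.
A non-zero sheaf with $\delta_\theta(F)\le0$ has dimension $1$.

\begin{defn}
Let $\cW_\theta$ be the category of $W\in\Coh_{\le1}(\X)$ such that $\delta_\theta(W)=0$ and $\delta_\theta(S)\le0$ for all $S\subset W$.
Let $\wP_\theta$ be the set of $E\in\cR$ such that
\[
\delta_\theta(S)\le0\le\delta_\theta(Q)
\]
for all non-zero subsheaves $S$ and all non-zero quotient sheaves $Q$ of $E$.
Let $\cP_\theta\subset\wP_\theta$ be the subset on which the second inequality is always strict, and $\cP^-_\theta\subset\wP_\theta$ the subset on which the first is.
Objects of $\cP_\theta$ are called \emph{$\theta$-pairs}.
\end{defn}

As usual for semistable objects, $\cW_\theta$ is closed under kernels, cokernels and extensions.

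\begin{lem}\label{lem:decomposition}
We have $\cP_\theta*\cW_\theta=\wP_\theta=\cW_\theta*\cP_\theta^-$.
Each object of $\wP_\theta$ has exactly one decomposition of each of these two kinds.
\end{lem}

\begin{proof}
A subsheaf of an extension is an extension of subsheaves of the two terms, and likewise for quotient sheaves.
So both products lie in $\wP_\theta$.

Given $E\in\wP_\theta$, choose a subsheaf $W$ with $\delta_\theta(W)=0$ and $l(W)$ maximal.
Then $W\in\cW_\theta$.
A non-zero subsheaf $S/W$ of $E/W$ has $\delta_\theta(S/W)=\delta_\theta(S)\le0$, and equality would contradict maximality.
Quotient sheaves of $E/W$ are quotient sheaves of $E$.
Hence $E/W\in\cP_\theta^-$.
A map from an object of $\cW_\theta$ to one of $\cP_\theta^-$ vanishes, since a non-zero image would have $\delta_\theta\ge0$ as a quotient and $\delta_\theta<0$ as a subsheaf.
This gives uniqueness.
For the other decomposition, exchange subsheaves and quotient sheaves.
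\end{proof}

\subsection{Chambers and finiteness}\label{sec:chambers}
Fix an effective class $\beta$, put $b=l(\beta)$, and let
\[
B=\{\beta'\in N_1\mid 0<\beta'\le\beta\}.
\]
This set is finite by Lemma~\ref{lem:bounded}.
From now on, \emph{all sets of objects are restricted to curve classes $\le\beta$}.

Write $\theta\prec\theta'$ if $\lfloor\theta(\beta')\rfloor=\lceil\theta'(\beta')\rceil-1$ for all $\beta'\in B$.
Since degrees are integers,
\begin{equation}\label{eq:prec}
\theta\prec\theta'\quad\Longrightarrow\quad\cP_\theta=\cP^-_{\theta'} .
\end{equation}
The relation $\prec$ is invariant under translation by $l$.

Any two parameters are joined by a finite \emph{chain}, in which consecutive terms are related by $\prec$ in one order or the other.
Indeed, suppose first that $\theta'-\theta$ is positive on $B$.
The open segment from $\theta$ to $\theta'$ has finitely many points that take an integer value somewhere on $B$.
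Together with the endpoints, they form a chain.
In general, join both $\theta$ and $\theta'$ to $\theta+nl$ for $n\gg0$.

\begin{prop}\label{prop:constructible}
For every $\theta$, the sets $\cW_\theta$, $\cP_\theta$, $\cP^-_\theta$ and $\wP_\theta$ are constructible.
Every $\theta$-pair has automorphism group $\C^*$.
\end{prop}

\begin{proof}
The set $\cW_\theta$ lies in $\cU(K)$ for $K\ge\max_B|\theta|$, and so is constructible by $(\dagger)$.

Next let $m$ be as in Lemma~\ref{lem:bounded}, and put $\cU=\cU(m)$.
We claim that
\[
\cP_{ml}=\{E\in\cU*\{\hO[1]\}\mid\Hom(E,U)=0\text{ for all }U\in\cU\}.
\]
The right-hand side is constructible, by semicontinuity of $\Hom$.

Let $E\in\cP_{ml}$.
Its non-zero quotient sheaves have slope $>m$, so $\Hom(E,\cU)=0$.
Also $H^1(\hH^0(E))=0$, so $E$ is the cone of some $s\colon\hO\to G$.
As $G$ is a subsheaf of $E$, its HN slopes are at most $m$.
If $G\neq0$, its last HN factor is therefore not a quotient of $\coker s$.
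That factor then has a non-zero section, so its slope is at least $-m$.
Thus $G\in\cU$.
Conversely, let $E$ lie in the right-hand side, as an extension of $\hO[1]$ by $G\in\cU$.
Subsheaves and quotient sheaves of $E$ are subsheaves and quotients of $G$.
So the former have slope at most $m$.
If a non-zero quotient sheaf had slope at most $m$, its last HN factor would lie in $\cU$, which is excluded.
This proves the claim.

If either $\cP_\theta$ or $\cP_\theta^-$ is constructible, then so is $\wP_\theta$ by Lemma~\ref{lem:decomposition}.
Then both are, because
\[
\cP_\theta=\wP_\theta\setminus\bigl(\wP_\theta*(\cW_\theta\setminus0)\bigr),\qquad
\cP^-_\theta=\wP_\theta\setminus\bigl((\cW_\theta\setminus0)*\wP_\theta\bigr).
\]
By \eqref{eq:prec}, constructibility spreads along a chain from $ml$ to any $\theta$.

Finally, an endomorphism of $E\in\cP_\theta$ acts on $I_C$ by a scalar.
After subtracting this scalar, it factors through $\hH^0(E)$.
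Its image is then both a subsheaf and a quotient sheaf of $E$, and so is zero.
\end{proof}

\section{Hall algebras}

\subsection{The integration map}
The objects of $\Coh^\flat$ form an open substack of $\MM$ (Lemma~\ref{lem:open}).
Let $H$ be the motivic Hall algebra of this heart, with rational coefficients, as in \cite{BriH} and \cite[\S2]{TodH}.
It is spanned by the classes of finite type stacks with affine stabilisers over this substack, and it is graded by $N(\X)$.
Maps that are equivalences on $\C$-points identify classes.
The product $*$ is given by the stack of extensions, with the subobject on the left.
A constructible set $\cU$ defines an element $[\cU]\in H$, by stratifying it into locally closed substacks.

Let $\LL=[\mathbf A^1]$.
The elements $\LL$, $\LL-1$ and $[\PP^k]=1+\dots+\LL^k$ are central and invertible in $H$.
Let $H_{\reg}$ be the span over $\Q[\LL^{\pm1},[\PP^k]^{-1}:k\ge1]$ of the classes of varieties mapping to $\MM$.
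Its elements are called \emph{regular}.
A finite type stack with trivial stabilisers can be stratified by varieties, so its class is regular.
Let $\nu$ be the Behrend function of $\MM$.

\begin{thrm}[{\cite[Thms.~5.1, 5.2]{BriH}, \cite[Thms.~2.6, 2.8]{TodH}}]\label{thm:integration}
The module $H_{\reg}$ is closed under the product and under the bracket $\{x,y\}=(x*y-y*x)/(\LL-1)$.
There is a linear map $I\colon H_{\reg}\to\bigoplus_{v\in N(\X)}\Q\,t^v$ with $I(\LL x)=I(x)$, which sends a variety $U$ parametrising objects of class $v$ to its $\nu$-weighted Euler characteristic times $t^v$.
It satisfies $I\{x,y\}=\{Ix,Iy\}$, where
\[
\{t^v,t^{v'}\}=(-1)^{\chi(v,v')}\chi(v,v')\,t^{v+v'} .
\]
\end{thrm}

Toda proves this for any open heart on a smooth projective Calabi--Yau threefold, and we apply it on $Y$.
He does not invert the $[\PP^k]$, but $I$ extends to that localisation by sending $[\PP^k]$ to $k+1$.

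\subsection{The no-poles theorem}
Let $\cW$ be either $\cW_\theta$ or $\Coh_0(\X)$, and put $w=[\cW]$.
In the first case we discard all terms whose curve class is not $\le\beta$, and then $w$ and $\log w$ are finite sums.
In the second case we complete with respect to $\deg$.
This makes sense because the sheaves of degree $k$ in $\Coh_0(\X)$ are quotients of $V^{\oplus k}$, and so form a constructible set.

\begin{thrm}\label{thm:nopoles}
Every homogeneous component of $(\LL-1)\log w$ is regular.
\end{thrm}

\begin{proof}
Choose $n$ so that, for all non-zero $W\in\cW$,
\[
H^1(V^\vee\otimes W(n))=0\qquad\text{and}\qquad p(W):=\deg W+nl(W)>0 .
\]
This is possible for $\cW_\theta$ by boundedness, and any $n$ works for $\Coh_0(\X)$.
Let $\phi$ be the algebra automorphism that multiplies elements of class $\alpha$ by $\LL^{p(\alpha)}$.
Then $\phi(w)$ is the class of the stack of \emph{framed} sheaves $s\colon V(-n)\to W$ with $W\in\cW$, since this stack is a vector bundle of rank $p$ over $\cW$.

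Call $(W,s)$ \emph{cyclic} if $s$ factors through no proper subobject of $W$ in $\cW$.
This is a constructible condition: the other framed sheaves are the extensions of non-zero objects of $\cW$ by framed sheaves.
Let $c$ be the class of the stack of cyclic framed sheaves.
If $a$ is an automorphism of a cyclic $(W,s)$, then $s$ factors through $\ker(a-1)\in\cW$, so $a=1$.
Hence $c$ is regular.
Since $\cW$ is closed under intersections, every $s$ factors through a unique smallest subobject in $\cW$.
Therefore $\phi(w)=c*w$.

Write $\log w=\epsilon=\sum_\alpha\epsilon_\alpha$ and $\eta_\alpha=(\LL-1)\epsilon_\alpha$.
Consider the operator $\Theta(y)=\phi(\epsilon)*y-y*\epsilon$.
Left and right multiplications commute, so
\[
\exp(\Theta)(1)=e^{\phi(\epsilon)}*e^{-\epsilon}=\phi(w)*w^{-1}=c .
\]
The component of $\Theta$ of class $\alpha$ is
\[
\Theta_\alpha(y)=(\LL^{p(\alpha)}-1)\epsilon_\alpha*y+(\epsilon_\alpha*y-y*\epsilon_\alpha)
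=[\PP^{p(\alpha)-1}]\,\eta_\alpha*y+\{\eta_\alpha,y\}.
\]
It preserves $H_{\reg}$ as soon as $\eta_\alpha$ is regular.

We now induct on $p(\alpha)$.
The component $c_\alpha$ is the sum of $\Theta_\alpha(1)=[\PP^{p(\alpha)-1}]\eta_\alpha$ and of terms $\Theta_{\alpha_1}\cdots\Theta_{\alpha_k}(1)/k!$ with $k\ge2$ and all $p(\alpha_i)<p(\alpha)$.
These terms are regular by induction, and $c_\alpha$ is regular.
Hence $\eta_\alpha$ is regular.
\end{proof}

\section{Wall-crossing}

\subsection{Counting invariants}
Let $\cP\subset\cR$ be a set of objects with automorphism group $\C^*$ that is constructible in each class.
Fix a non-stacky point $x\in\X$.
Scalars act on the line $\det(E\otimes^{L}\hO_x)$ with weight $-1$.
So the stack of objects of $\cP$ with a basis of this line has trivial stabilisers and one point for each isomorphism class, and its class is $(\LL-1)[\cP]$.
This element is therefore regular in each class.
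We define a series $Z(\cP)=\sum Z_\alpha q^\alpha$ with integer coefficients by
\[
I\bigl((\LL-1)[\cP]\bigr)=-\sum_\alpha Z_\alpha\,t^{\alpha-[\hO]} .
\]
If $\cP$ is open in $\MM$, the Behrend function of its coarse space is $-\nu$.
Thus this definition gives back $DT_\alpha$, $PT_\alpha$ and $BS_\alpha$.

Put $Z(\theta)=Z(\cP_\theta)$, and let $Z_{\beta'}(\theta)$ be its part of curve class $\beta'$.
These are Laurent polynomials by Proposition~\ref{prop:constructible}.

\subsection{The numerical wall-crossing formula}
For $\alpha\in N_{\le1}$, define a linear operator on formal series by
\[
D_\alpha(q^{\alpha'})=(-1)^{k}k\,q^{\alpha+\alpha'},\qquad k=\chi(\alpha,\alpha'-[\hO]).
\]
This is the bracket with $t^\alpha$, acting on classes of rank $-1$.

Let $w$ be as in Theorem~\ref{thm:nopoles}, and write $I((\LL-1)\log w)=\sum_\alpha J(\alpha)t^\alpha$.
If $[\cP^+]*w=w*[\cP^-]$, then
\[
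[\cP^+]=e^{\ad\log w}[\cP^-]=\exp\bigl(\{(\LL-1)\log w,-\}\bigr)[\cP^-].
\]
Multiplying by $\LL-1$ and applying $I$ gives
\begin{equation}\label{eq:WC}
Z(\cP^+)=\exp\Bigl(\sum_\alpha J(\alpha)D_\alpha\Bigr)Z(\cP^-).
\end{equation}

\begin{prop}\label{prop:WC}
Given $\theta$ and $\theta'$, there are finitely many sequences $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_r)$ of classes, with $r\ge1$ and $\beta_i:=\beta_{\alpha_i}\in B$, and rational numbers $e_{\boldsymbol\alpha}$, such that for all $n\in\Z$
\[
Z_\beta(\theta'+nl)-Z_\beta(\theta+nl)=\sum_{\boldsymbol\alpha}e_{\boldsymbol\alpha}\,
D_{\alpha_1+nA\beta_1}\cdots D_{\alpha_r+nA\beta_r}\,Z_{\beta-\sum\beta_i}(\theta+nl).
\]
\end{prop}

\begin{proof}
Write $J_\theta$ for the numbers $J$ attached to $\cW_\theta$.
Only finitely many are non-zero, and their curve classes lie in $B$.
By Lemma~\ref{lem:decomposition} we have $[\cP_\theta]*[\cW_\theta]=[\wP_\theta]=[\cW_\theta]*[\cP^-_\theta]$.
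So if $\theta_1\prec\theta_2$, then \eqref{eq:prec} and \eqref{eq:WC} give
\[
Z(\theta_2)=\exp\Bigl(\sum_\alpha J_{\theta_2}(\alpha)D_\alpha\Bigr)Z(\theta_1).
\]
As we discard curve classes that are not $\le\beta$, the exponential and its inverse are finite sums.
Composing these operators or their inverses along a chain from $\theta$ to $\theta'$ gives the formula for $n=0$.

Tensoring by $A^n$ is an automorphism of $\MM$ that preserves $\Coh^\flat$, the Hall product and $\nu$.
It takes $\cW_\theta$ to $\cW_{\theta+nl}$, so $J_{\theta+nl}(\alpha+nA\beta_\alpha)=J_\theta(\alpha)$.
Translating the chain by $nl$ therefore gives the formula for every $n$, with the same coefficients.
\end{proof}

\section{Rationality of stable pair invariants}

\subsection{The recurrence}
Define $r_j\in\Z[N_0]$ by
\[
\rho_\beta(\sigma)=\prod_{\beta'\in B}\bigl(\sigma-q^{A\beta'}\bigr)^{l(\beta')+1}=\sum_j r_j\sigma^j .
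\]
Note that $\sum_jr_j=h_\beta$.

\begin{thrm}\label{thm:recurrence}
The Laurent polynomial $a_\beta=\sum_j r_jZ_\beta(\theta+jl)$ does not depend on $\theta$.
\end{thrm}

\begin{proof}
Let $\Lambda$ be the ring of $\deg$-Laurent series with rational coefficients.
Let $\sigma$ act on sequences $u\colon\Z\to\Lambda$ by $(\sigma u)(n)=u(n+1)$.
For an effective class $\beta$, let $\hE(\beta)$ be the space of sequences of the form
\[
u(n)=\sum_{0\le\beta'\le\beta}q^{nA\beta'}p_{\beta'}(n),
\]
where $p_{\beta'}\in\Lambda[n]$ has degree at most $l(\beta')$ in $n$.
Let $\hE^\circ(\beta)$ be the subspace of those that can be written with $p_0=0$.
We need three facts.

(a) \emph{The operator $\rho_\beta(\sigma)$ kills $\hE^\circ(\beta)$.}
Indeed, $\sigma-q^{c}$ sends $q^{nc}p(n)$ to $q^{(n+1)c}(p(n+1)-p(n))$, which lowers the degree in $n$.

(b) \emph{If $(\sigma-1)u\in\hE^\circ(\beta)$, then $u\in\hE(\beta)$.}
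For $c=A\beta'$ with $\beta'>0$, the element $q^c-1$ is invertible in $\Lambda$, since $\deg c>0$.
So the triangular map $p(n)\mapsto q^cp(n+1)-p(n)$ is bijective on polynomials of degree at most $l(\beta')$.
Hence $(\sigma-1)u=(\sigma-1)u'$ for some $u'\in\hE^\circ(\beta)$, and $u-u'$ is constant.

(c) \emph{If $\alpha$ has curve class $\beta_1>0$ and $u\in\hE(\beta_2)$, then $n\mapsto D_{\alpha+nA\beta_1}u(n)$ lies in $\hE^\circ(\beta_1+\beta_2)$.}
To see this, note that
\[
D_{\alpha+nA\beta_1}\bigl(q^{nA\beta'}q^{\alpha'}\bigr)=(-1)^{k(n)}k(n)\,q^{nA(\beta_1+\beta')}q^{\alpha+\alpha'},
\]
where $k(n)=\chi(\alpha+nA\beta_1,\alpha'+nA\beta'-[\hO])$.
By \eqref{eq:even}, the parity of $k(n)$ does not depend on $n$, and $k(n)$ is a polynomial of degree at most $2\le l(\beta_1)$.

Put $u^\theta_\beta(n)=Z_\beta(\theta+nl)$.
We prove by induction on $l(\beta)$ that, for all $\theta$ and $\theta'$,
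\[
u^{\theta'}_\beta-u^\theta_\beta\in\hE^\circ(\beta)\qquad\text{and}\qquad u^\theta_\beta\in\hE(\beta).
\]
The first statement follows from Proposition~\ref{prop:WC}, fact (c), and the second statement for smaller classes.
(For $\beta=0$ the sum in Proposition~\ref{prop:WC} is empty.)
Taking $\theta'=\theta+l$ gives $(\sigma-1)u^\theta_\beta\in\hE^\circ(\beta)$, and the second statement follows from (b).

By (a) we now have $\rho_\beta(\sigma)u^{\theta'}_\beta=\rho_\beta(\sigma)u^\theta_\beta$.
Evaluate at $n=0$.
\end{proof}

\subsection{The limit along a ray}
Let $L$ be a real linear function on $N_{\le1}$, and define $\lambda\colon N_1\to\R$ by $\lambda(\beta')=L(A\beta')$.
Assume that \emph{$\lambda$ does not vanish anywhere on $B$}.

\begin{defn}
An object $E\in\cR$ is an \emph{$L$-pair} if every non-zero subsheaf $S$ has $\lambda(S)>0$, and every quotient sheaf $Q$ of dimension $1$ has $\lambda(Q)<0$.
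\end{defn}

In particular, an $L$-pair has no non-zero subsheaf of dimension $0$.
Fix an integer $j$, and consider the ray $\theta_t=jl+t\lambda$, $t\ge0$.

\begin{lem}\label{lem:Omega}
The set $\Omega$ of classes of non-zero sheaves in $\bigcup_{t\ge0}\cW_{\theta_t}$ is $L$-bounded.
\end{lem}

\begin{proof}
Let $0\ne W\in\cW_{\theta_t}$.
Let its HN factors for $\mu$ have slopes $\mu_i$ and curve classes $\beta_i$, and let $W_{>s}\subset W$ be the part with slopes $>s$.
There are at most $b$ factors.
By Lemma~\ref{lem:bounded}(2), up to an error bounded independently of $W$ and $t$, the number $L(W)$ equals
\[
\sum_i(\mu_i-j)\lambda(\beta_i)=\int_j^\infty\lambda(W_{>s})\,ds-\int_{-\infty}^j\lambda(W/W_{>s})\,ds .
\]
Choose $\kappa>0$ with $|\lambda|\ge\kappa$ on $B$.
If $s\ge j$ and $S=W_{>s}$ is non-zero, then
\[
jl(S)<\deg S\le jl(S)+t\lambda(S),
\]
so $\lambda(S)\ge\kappa$.
If $s<j$ and $Q=W/W_{>s}$ is non-zero, then $jl(Q)>\deg Q\ge jl(Q)+t\lambda(Q)$, so $\lambda(Q)\le-\kappa$.
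Hence there is a constant $K$, independent of $W$ and $t$, such that
\[
L(W)\ge\kappa\max(\mu_+(W)-j,0)+\kappa\max(j-\mu_-(W),0)-K .
\]
An upper bound on $L(W)$ thus bounds all the HN slopes of $W$.
By Lemma~\ref{lem:bounded}(1), this leaves finitely many classes.
\end{proof}

\begin{prop}\label{prop:limit}
The classes of $L$-pairs form an $L$-bounded set.
For each class $\alpha$ and all sufficiently large $t$, the $\theta_t$-pairs of class $\alpha$ are exactly the $L$-pairs of class $\alpha$.
\end{prop}

\begin{proof}
For $E\in\cR$, let $T_E=\{t\ge0\mid E\in\wP_{\theta_t}\}$.
It is empty if $E$ has a non-zero subsheaf of dimension $0$.
Otherwise it is cut out by finitely many linear inequalities: for each $\beta'\in B$ it suffices to test a subsheaf of largest degree and a quotient sheaf of smallest degree.
So $T_E$ is a closed interval, possibly empty.
As $\lambda$ does not vanish on $B$, this interval is unbounded if and only if $E$ is an $L$-pair.

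Call $t\in T_E$ \emph{critical} for $E$ if some non-zero subsheaf or quotient sheaf of $E$ has $\delta_{\theta_t}=0$.
Every positive endpoint of $T_E$ is critical.
If $t$ is critical, Lemma~\ref{lem:decomposition} gives
\begin{equation}\label{eq:critical}
\cl E=\cl E'+[W],\qquad E'\in\wP_{\theta_t},\quad 0\ne W\in\cW_{\theta_t}.
\end{equation}

Let $\Gamma$ be the set of classes of objects $E$ with $T_E\ne\emptyset$.
For such an $E$, either $E\in\wP_{\theta_0}$ or \eqref{eq:critical} holds at the left endpoint of $T_E$.
By induction on $l(\beta_E)$, each element of $\Gamma$ is the sum of a class from $\wP_{\theta_0}$ and at most $b$ elements of $\Omega$.
The set $\wP_{\theta_0}$ has finitely many classes, and finite sums and unions of $L$-bounded sets are $L$-bounded.
So $\Gamma$ is $L$-bounded, which proves the first claim.

It follows that a given $\alpha$ is a sum of an element of $\Gamma$ and an element of $\Omega$ in only finitely many ways.
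In \eqref{eq:critical} the class $[W]$ determines $t$, because $\deg W=jl(W)+t\lambda(W)$ and $\lambda(W)\ne0$.
So only finitely many $t$ are critical for some object of class $\alpha$.
If $t>0$ exceeds all of them and $\cl E=\alpha$, then
\[
E\in\cP_{\theta_t}\iff t\in T_E\iff T_E\text{ is unbounded}\iff E\text{ is an $L$-pair}.\qedhere
\]
\end{proof}

\subsection{The proof of rationality}
By Propositions~\ref{prop:constructible} and~\ref{prop:limit}, the $L$-pairs of each class form a constructible set, with automorphism groups $\C^*$.
Let $Z^L_\beta$ be the series counting those of curve class $\beta$, and put $f_\beta=a_\beta/h_\beta$.

\begin{thrm}\label{thm:expansions}
Let $\X$ be any CY3 orbifold and $\beta$ an effective class.
If $L(A\beta')\ne0$ for all $0<\beta'\le\beta$, then $Z^L_\beta$ is the expansion of $f_\beta$ with respect to $L$.
In particular, $PT(\X)_\beta$ is the expansion of $f_\beta$ with respect to $\deg$.
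\end{thrm}

\begin{proof}
By Theorem~\ref{thm:recurrence}, for every $t$ we have
\[
\sum_jr_j\,Z_\beta(jl+t\lambda)=a_\beta .
\]
By Proposition~\ref{prop:limit}, the series $Z_\beta^L$ is $L$-Laurent, and each coefficient of $Z_\beta(jl+t\lambda)$ equals that of $Z^L_\beta$ for $t\gg0$.
Each coefficient on the left involves only finitely many of these.
Letting $t\to\infty$ gives $h_\beta Z^L_\beta=a_\beta$.

If $L=\deg$, then $\lambda=l$.
An $L$-pair is then an object $E\in\cR$ with $\hH^0(E)\in\Coh_0(\X)$ and no non-zero subsheaf of dimension $0$.
By Lemma~\ref{lem:section}, this is the same as a stable pair.
\end{proof}

\section{The crepant resolution conjecture}
In this section $\X$ is hard Lefschetz and $\beta$ is multi-regular.

\subsection{Recovering Bryan--Steinberg pairs}
Let $L=L_\gamma$ with $0<\gamma<\gamma_\beta$.
Then $\lambda=l+\gamma^{-1}d$.
By the definition of $\gamma_\beta$, for $\beta'\in B$ we have $\lambda(\beta')>0$ if $d(\beta')\ge0$, and $\lambda(\beta')<0$ if $d(\beta')<0$.
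So Theorem~\ref{thm:expansions} applies to $L$.

\begin{lem}\label{lem:sign}
Let $F\in\Coh(\X)$ have dimension $1$ and $\beta_F\le\beta$.
If $\Psi F\in\Coh(Y)$, then $\lambda(F)>0$.
If $\Psi F\in\Coh(Y)[1]$, then $\lambda(F)<0$.
\end{lem}

\begin{proof}
We have $d(\beta_F)=c_1(\Psi F)\cdot f^*A\cdot\omega$.
No surface in $Y$ is contracted to a point, so every surface has positive intersection with $f^*A\cdot\omega$.
If $\Psi F$ is a sheaf, it is a torsion sheaf, and so $d(\beta_F)\ge0$.

Suppose that $\Psi F=M[1]$.
Then $f_*M=0$, and the support of $M$ maps onto a curve in $X$.
If $M$ had dimension $1$, some component of its support would be finite over $X$, and $f_*M$ would not vanish.
So $M$ has dimension $2$, and $d(\beta_F)<0$.
\end{proof}

\begin{prop}\label{prop:BS}
The functor $\Phi$ identifies Bryan--Steinberg pairs of curve class $\beta$ with $L_\gamma$-pairs of curve class $\beta$.
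\end{prop}

\begin{proof}
Let $s\colon\hO_Y\to F$ be a Bryan--Steinberg pair, and let $E$ be the image of its cone under $\Phi$.
Both $\hO_Y$ and $\coker s$ lie in $\cT_0$, so $F$ does too.
Hence $\Phi F\in\Coh_{\le1}(\X)$, and $E\in\cR$ is an extension of $\hO[1]$ by $\Phi F$.

A non-zero subsheaf $S$ of $E$ lies in $\Phi F$, so $\Psi S$ is a sheaf.
If $S$ had dimension $0$, then by \eqref{eq:Tf} we would have a non-zero map from $\Psi S\in\cT_f$ to $F$.
So $S$ has dimension $1$, and $\lambda(S)>0$ by Lemma~\ref{lem:sign}.

Let $Q$ be a quotient sheaf of $E$ of dimension $1$, and decompose it as in \eqref{eq:perv}.
The map from $\Psi E$ to the sheaf $\Psi Q''$ factors through $\hH^0(\Psi E)=\coker s$.
So $Q''$ is a quotient of $\Phi(\coker s)$, and has dimension $0$.
Thus $\lambda(Q)=\lambda(Q')<0$ by Lemma~\ref{lem:sign}.
This shows that $E$ is an $L_\gamma$-pair.

Conversely, let $E$ be an $L_\gamma$-pair of curve class $\beta$, and put $Q=\hH^0(E)$.
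By \eqref{eq:filtration}, the complex $\Psi E$ has cohomology only in degrees $-1$ and $0$, and it is isomorphic to $\hO_Y[1]$ away from the preimage of a curve in $X$.
Write $N=\hH^{-1}(\Psi E)$ and $M=\hH^0(\Psi E)$.

\emph{The sheaf $M$ lies in $\cT_f$.}
Applying $\Psi$ to the triangle $I_C[1]\to E\to Q$ gives $M=\hH^0(\Psi Q)=\Psi Q''$.
If the quotient sheaf $Q''$ of $E$ had dimension $1$, then Lemma~\ref{lem:sign} would give $\lambda(Q'')>0$.
So it has dimension $0$, and \eqref{eq:Tf} applies.

\emph{The sheaf $N$ is torsion free.}
Let $T\subset N$ be its torsion subsheaf, which lies over a curve in $X$.
If $T'\subset T$ belongs to $\cT_0$, then $\Phi T'\in\Coh_{\le1}(\X)$, and so
\[
\Hom(T',N)=\Hom(T'[1],\Psi E)=\Ext^{-1}(\Phi T',E)=0 .
\]
Hence $T\in\cF_0$, and $\Phi(T[1])\in\Coh_{\le1}(\X)$.
If $T\ne0$, the induced map $\Phi(T[1])\to E$ is non-zero.
Its image is a subsheaf $S$ of $E$ with $\Psi S\in\Coh(Y)[1]$.
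By Lemma~\ref{lem:sign} this gives $\lambda(S)\le0$, which is impossible.

\emph{The sheaf $N$ is an ideal sheaf.}
Its double dual is a line bundle that is trivial away from the preimage of a curve.
So $N^{\vee\vee}=\hO_Y(\Delta)$ for an $f$-exceptional divisor $\Delta$.
Since $\beta$ is multi-regular and $\dim M\le1$, the divisor $\Delta$ is numerically trivial.
The negativity lemma \cite[Lem.~3.39]{KM} says that an exceptional divisor is effective if its negative is $f$-nef.
Applied to $\pm\Delta$, it gives $\Delta=0$.

Finally $H^1(Y,M)=0$, because $M\in\cT_f$.
By Lemma~\ref{lem:section}, $\Psi E$ is the cone of a section $s\colon\hO_Y\to F$ with $\coker s=M$.
For $T\in\cT_f$ we have $\Hom(T,F)=\Hom(\Phi T,E)$, which vanishes because $\Phi T\in\Coh_0(\X)$.
So $(F,s)$ is a Bryan--Steinberg pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stable pairs and, by the first paragraph of the last proof, Bryan--Steinberg pairs give objects of $\cR$.
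So both series vanish unless $\beta$ is effective.
If it is, then $BS(Y/X)_\beta=Z_\beta^{L_\gamma}$ by Proposition~\ref{prop:BS}, and Theorem~\ref{thm:expansions} gives (1) and (2) with $f_\beta=a_\beta/h_\beta$.
A rational function is determined by any one of its expansions, so $f_\beta$ is unique.
\end{proof}

\subsection{The DT/PT correspondence}

\begin{proof}[Proof of Theorem~\ref{thm:DTPT}]
Let $\cI$ be the set of objects $I_C[1]$ of curve class $\beta$, and $\cP$ the set of stable pairs of that curve class.
Consider the objects $E\in\cR$ of curve class $\beta$ with $\hH^0(E)\in\Coh_0(\X)$.
They are the objects of $\cI*\Coh_0(\X)$, by taking cohomology.
They are also the objects of $\Coh_0(\X)*\cP$, by taking the largest subsheaf of dimension $0$.
Both decompositions are unique.

The classes in $\cP$ are $\deg$-bounded by Proposition~\ref{prop:limit}, and hence so are those in $\cI$.
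In each class, $\cI$ is parametrised by a Quot scheme.
So with $w=[\Coh_0(\X)]$, the identity $[\cI]*w=w*[\cP]$ holds after completing with respect to $\deg$.
By \eqref{eq:WC},
\[
DT(\X)_\beta=\exp\Bigl(\sum_{c\in N_0}J(c)D_c\Bigr)PT(\X)_\beta .
\]
If $c\in N_0$ and $\beta_\alpha=\beta$, then $\Psi c$ and $\Psi\alpha$ both lie in $N_{\le1}(Y)$, where the Euler form vanishes.
So on series of curve class $\beta$, the operator $D_c$ is multiplication by $(-1)^{\chi(\hO,c)}\chi(\hO,c)\,q^c$.
The exponential is therefore multiplication by a series that does not depend on $\beta$.
The only stable pair of curve class $0$ is the rigid object $\hO[1]$, so $PT(\X)_0=1$, and this series is $DT(\X)_0$.
\end{proof}

\appendix
\section{Openness}\label{app}

\begin{lem}\label{lem:open}
The heart $\Coh^\flat$ is open in $\MM$.
So are the set of objects $I_C[1]$, the set of stable pairs and, if $\X$ is hard Lefschetz, the set of Bryan--Steinberg pairs.
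\end{lem}

\begin{proof}
For a complex $E$ on $\X$ or $Y$, let $\Sigma_i(E)$ be the set of points $p$ where $H^i(E\otimes^Lk(p))\ne0$; on $\X$ we compute on \'etale charts.
In a family these sets are the fibres of a closed set.
By properness, an upper bound on the dimension of $\Sigma_i(E)$, or of its image in $X$, is an open condition.

If $p$ has codimension $c$, the Koszul complex gives
\[
H^i(E\otimes^Lk(p))\cong\Ext^{i+c}(k(p),E_p).
\]
Let $\hH^j(E)$ be the lowest non-zero cohomology sheaf.
Then $\Ext^i(k(p),E_p)$ vanishes for $i<j$, and for $i=j$ it is non-zero exactly when $p$ is an associated point of $\hH^j(E)$.
It follows that $E\in\Coh^\flat$ if and only if
\[
\Sigma_i=\emptyset\ \text{ for }i\notin[-3,0],\qquad\dim\Sigma_0\le1,\qquad\dim\Sigma_{-2}\le2,\qquad\dim\Sigma_{-3}\le0 .
\]
This proves the first claim.
For such an $E$, the sheaf $\hH^{-1}(E)$ is torsion free if and only if $\dim\Sigma_{-2}\le1$, and $E$ has no non-zero subsheaf of dimension $0$ if and only if $\Sigma_{-3}=\emptyset$.
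Having rank $-1$ and trivial determinant is an open condition, since $H^1(\hO)=0$.
So $\cR$ is open, and so is its analogue on $Y$.

Within $\cR$, the objects $I_C[1]$ are defined by $\Sigma_0=\emptyset$, and stable pairs are defined by $\dim\Sigma_0\le0$ and $\Sigma_{-3}=\emptyset$.
On $Y$, by \S\ref{sec:McKay}, we have $\hH^0(E)\in\cT_f$ if and only if $\Sigma_0(E)$ has finite image in $X$ and $\Sigma_1(\Phi E)=\emptyset$.
In that case $E$ is the cone of a section $\hO_Y\to F$ with $F\in\cT_0$, by Lemma~\ref{lem:section}.
By \eqref{eq:Tf}, the condition $\Hom(\cT_f,F)=0$ then says that $\Phi F$ has no non-zero subsheaf of dimension $0$, that is, $\Sigma_{-3}(\Phi E)=\emptyset$.
\end{proof}

\end{document}
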